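\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exm}[Theo]{Example}
\newtheorem{Dfn}[Theo]{Definition}
\newtheorem{Rmk}[Theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\tq}{\widetilde{q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the Dirichlet heat kernel estimates on thin annular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chao and Saloff-Coste proved two-sided Gaussian bounds for the ground state transform of the Dirichlet heat kernel on a shell $U=(a,b)\times U_0\subseteq\R^n$ over an inner uniform spherical domain $U_0$, with constants that stay bounded as $b/a\to1$. We give a short proof. The skew product decomposition of Brownian motion bounds the kernel of $U$, above and below, by the kernel of an interval times the kernel of $U_0$ at a comparable time. The theorem follows by multiplying the known bounds for these two factors. The argument needs no discretization and no Poincar\'e inequality on $U$. It removes the hypothesis that $U$ is locally inner uniform, and it allows $\diam(U_0)$ to be as small as $(b/a-1)^{3/2}$. We also give short proofs of volume doubling and the Poincar\'e inequality on $U$, and of the eigenfunction, eigenvalue and perturbation estimates of the same authors for annuli.
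\end{abstract}

{\small {\it AMS 2020 subject classifications}: Primary 35K08, 60J65; Secondary 35B20, 35J05, 35P15.}

\tableofcontents

\section{Introduction}

\subsection*{Setting and goals}

Let $\Omega$ be a bounded domain of a Euclidean space or of a sphere. Write $p^D_\Omega$ for its Dirichlet heat kernel, $\lambda(\Omega)$ for the lowest Dirichlet eigenvalue of $-\Delta$, and $\varphi_\Omega$ for the positive eigenfunction of $L^2$-norm one. If $\Omega$ is a whole sphere, then $\lambda(\Omega)=0$ and $\varphi_\Omega$ is constant. The ground state transform
\[
\tp_\Omega(t,x,y)=\frac{e^{\lambda(\Omega)t}\,p^D_\Omega(t,x,y)}{\varphi_\Omega(x)\varphi_\Omega(y)}
\]
is a Markov kernel with respect to the probability measure $d\mu_\Omega=\varphi_\Omega^2\,dx$. Let $d_\Omega$ be the geodesic distance in $\Omega$, let $B_\Omega(x,\rho)$ be its balls, and put $V_\Omega(x,\rho)=\mu_\Omega(B_\Omega(x,\rho))$. The estimates we study are
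\begin{equation}\label{HKE}\tag{HKE}
G^{c}_\Omega\lesssim\tp_\Omega\lesssim G^{c'}_\Omega,\qquad
G^c_\Omega(t,x,y):=\frac{\exp(-d_\Omega(x,y)^2/(ct))}{\sqrt{V_\Omega(x,\sqrt t)\,V_\Omega(y,\sqrt t)}},
\end{equation}
for some constants $c,c'>0$ and all $t>0$, $x,y\in\Omega$.

An \emph{annular domain} is a set given in polar coordinates by $U=(a,b)\times U_0\subseteq\R^n$, where $n\ge2$, $0<a<b<\infty$, and $U_0\subseteq\Sph^{n-1}$ is a domain. The main theorem of Chao and Saloff-Coste \cite{CS} says that thin annular domains satisfy \eqref{HKE} uniformly in their thickness, along with volume doubling \eqref{VD} and the Poincar\'e inequality \eqref{PI} for $\mu_U$. Our goal is a simpler proof of this theorem, which appears below, with weaker hypotheses, as Theorem \ref{main}.

\subsection*{Motivation: products}

On a Riemannian product, for instance a Euclidean box, $\tp_{\Omega_1\times\Omega_2}=\tp_{\Omega_1}\tp_{\Omega_2}$. Gaussian bounds therefore pass from the factors to the product, however different the sizes of the factors are. An annular domain is only a warped product, with metric $dr^2+r^2d\theta^2$, and its kernel does not factor. We will show that the identity survives as a pair of inequalities, provided that the time in the angular factor may vary between $t/b^2$ and $t/a^2$. When $b/a$ is bounded, such a change of time affects only the constants in a Gaussian bound.

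\subsection*{Annuli in $\R^n$}

We begin with the annulus $A_{a,b}=\{x\in\R^n:a<|x|<b\}$, for which everything is explicit. The following is \cite[Theorem 1.3]{CS}.

\begin{Theo}\label{annuli}
Let $A=A_{a,b}$, $\ell=b-a$, $\varepsilon=b/a-1$ and $\alpha=(n-1)(n-3)/4$. The statements below hold with constants depending only on $n$.
\begin{enumerate}
\item[(a)] $A$ satisfies \eqref{VD} and \eqref{PI}.
\item[(b)] $A$ satisfies \eqref{HKE}.
\item[(c)] With $H(r)=\int_a^r s^{1-n}ds\big/\int_a^b s^{1-n}ds$,
\begin{equation}\label{profile}
\varphi_A(x)\asymp\frac{1}{\sqrt{b^{n-1}\ell}}\;H(|x|)\;\frac{b-|x|}{\ell}.
\end{equation}
Moreover,
\begin{equation}\label{eigenvalue}
\frac{n\pi^2}{4b^2}\le\lambda(A)\le\frac{n^2\pi^2}{\ell^2},\qquad
\min_{a\le r\le b}\frac{\alpha}{r^2}\le\lambda(A)-\frac{\pi^2}{\ell^2}\le\max_{a\le r\le b}\frac{\alpha}{r^2}.
\end{equation}
\item[(d)] Suppose $\varepsilon\le\varepsilon_0(n)$, and put $A^+=A_{a-\ell\varepsilon^2,\,b+\ell\varepsilon^2}$ and $A^-=A_{a+\ell\varepsilon^2,\,b-\ell\varepsilon^2}$. Every domain $\Omega$ with $A\subseteq\Omega\subseteq A^+$ satisfies
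\[
\varphi_A\lesssim\varphi_\Omega\ \text{ on }A,\qquad
\varphi_\Omega\lesssim\varphi_{A^+}\ \text{ on }\Omega,\qquad
\varphi_\Omega\asymp\varphi_A\ \text{ on }A^-.
\]
\end{enumerate}
\end{Theo}

\begin{Rmk}
Formula \eqref{profile} contains the three formulas of \cite[Theorem 2.8]{CS}. If $b\le2a$, then $H(r)\asymp(r-a)/\ell$, so that
\begin{equation}\label{tent}
\varphi_A(x)\asymp a^{-(n-1)/2}\,\ell^{-3/2}\min\{|x|-a,\,b-|x|\}.
\end{equation}
If $b\ge2a$, then $H(r)\asymp1-(a/r)^{n-2}$ for $n\ge3$, and $H(r)\asymp\log(r/a)/\log(1+\frac b{4a})$ for $n=2$.
\end{Rmk}

\subsection*{Historical background}

Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC} characterized two-sided Gaussian bounds on manifolds by doubling and the Poincar\'e inequality, and Sturm \cite{St} extended this to Dirichlet spaces. Gyrya and Saloff-Coste \cite{GS} combined the characterization with a Doob transform to treat unbounded inner uniform domains. Lierl and Saloff-Coste \cite{LS} then treated bounded ones (Theorem \ref{input} below). The inner uniformity constants of a shell over a fixed base degenerate as $b/a\to1$, so their theorem gives no uniform bound for thin shells.

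That gap was closed in \cite{CS}, which is the closest earlier work and contains the only earlier proof we know of. There, an eigenfunction comparison theorem of \cite{LS} shows that $\mu_U$ is comparable to a product measure, and this gives doubling. The Poincar\'e inequality is obtained up to scale $b-a$ from local inner uniformity of $U$. It is carried to larger scales by the method of Coulhon and Saloff-Coste \cite{CoS}, through nets, partitions of unity and Poincar\'e inequalities on weighted graphs. Sturm's theorem then gives \eqref{HKE}.

We keep from \cite{CS} the reduction of the radial equation to Schr\"odinger form, and the comparison of $\mu_U$ and $d_U$ with a product. Our other tools are classical. The skew product is in It\^o and McKean \cite[Section 7.15]{IM}, and separating the radial and angular variables is the usual way to study Brownian motion in a cone; see Ba\~nuelos and Smits \cite{BS}. Lemma \ref{radial} is an intrinsic ultracontractivity argument in the style of Davies and Simon \cite{DS}. The passage of Poincar\'e inequalities to products, used in Section \ref{secPI}, is also well known; see Bj\"orn and Bj\"orn \cite{BB} and the references there. In \cite{CS} it is invoked for boxes.

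\subsection*{Thin annular domains: the main theorem}

\begin{Theo}\label{main}
Let $U=(a,b)\times U_0\subseteq\R^n$ with $\varepsilon=b/a-1\in(0,1]$. Suppose that $U_0$ is $(C_0,c_0)$-inner uniform and that
\[
\diam(U_0)\ge d\,\varepsilon^{3/2}
\]
for some $d>0$. Then $U$ satisfies \eqref{HKE}, \eqref{VD} and \eqref{PI}, with constants depending only on $n,C_0,c_0,d$. The same holds for $U_0=\Sph^{n-1}$, with constants depending only on $n$.
\end{Theo}

This contains \cite[Theorem 1.5]{CS}, which assumes that $\diam(U_0)\ge d$ and also that $U$ is locally inner uniform up to scale $b-a$. That the second assumption could be relaxed was anticipated in \cite[Remark 1.6(iv)]{CS}.

\subsection*{Proof strategy}

Put $I=(a,b)$. For $t>0$ and $\theta,\omega\in U_0$, define
\[
m_-(t,\theta,\omega)=\min_{t/b^2\le\tau\le t/a^2}\tp_{U_0}(\tau,\theta,\omega),\qquad
m_+(t,\theta,\omega)=\max_{t/b^2\le\tau\le t/a^2}\tp_{U_0}(\tau,\theta,\omega).
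\]
The proof rests on the inequalities
\begin{equation}\label{key}
\tp_I(t,r,s)\,m_-(t,\theta,\omega)\lesssim\tp_U(t,r\theta,s\omega)\lesssim\tp_I(t,r,s)\,m_+(t,\theta,\omega).
\end{equation}
They hold for every domain $U_0$, with constants depending only on $n$ and an upper bound on $(1+\lambda(U_0))\varepsilon^3$. There are two steps. Conditioning Brownian motion on its radial part gives \eqref{key} with constant one, but with a one-dimensional Schr\"odinger kernel in place of $\tp_I$ (Lemma \ref{skew}). Removing the potential from that kernel costs a factor that is bounded for all times (Lemma \ref{radial}).

Besides the skew product and the Feynman--Kac formula, the proof of Theorem \ref{main} quotes only Theorem \ref{input}. We apply it to the interval $I$ and to the base $U_0$, as \cite{CS} also does, and never to $U$. The uniformity in the thickness comes from the two lemmas.

\subsection*{Organization of paper}

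The rest of this section gives an example, the notation and the quoted theorem. Sections \ref{seckey} and \ref{secHKE} prove the heat kernel estimates and doubling. Section \ref{secPI} adds the Poincar\'e inequality and completes the proof of Theorem \ref{main}. Sections \ref{secannuli} and \ref{secperturb} prove Theorem \ref{annuli}, using an elementary fact about thick annuli that is checked in the Appendix.

\subsection{An example}

\begin{Exm}
Intervals and circular arcs are $(1,1)$-inner uniform. Theorem \ref{main} therefore applies, with absolute constants, to the planar domains $(1,1+\varepsilon)\times(0,\beta)$ with $0<\varepsilon\le1$ and $\varepsilon^{3/2}\le\beta\le2\pi$. The domains with $\beta\asymp1$ are covered by \cite{CS}. The family also contains domains with $\beta\ll\varepsilon$, which are thin in the angular direction instead of the radial one.
\end{Exm}

\subsection{Notation}

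We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the parameters named in the statement being proved, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Points of $U$ are written $x=r\theta$ and $y=s\omega$, with $r,s\in I$ and $\theta,\omega\in U_0$. The surface measure on the sphere is $\sigma$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product for Lebesgue measure. Throughout,
\[
\ell=b-a,\qquad\varepsilon=\frac ba-1,\qquad k=\frac{n-1}2,\qquad\alpha=k(k-1)=\frac{(n-1)(n-3)}4.
\]

\subsection{Preliminaries}

\begin{Dfn}
A domain $\Omega$ satisfies \emph{volume doubling}, respectively the \emph{Poincar\'e inequality}, if for all $x\in\Omega$, $\rho>0$ and $F\in W^{1,2}(\Omega,\mu_\Omega)$,
\begin{gather}
V_\Omega(x,2\rho)\le C\,V_\Omega(x,\rho),\label{VD}\tag{VD}\\
\min_{\xi\in\R}\int_{B_\Omega(x,\rho)}|F-\xi|^2\,d\mu_\Omega\le C\rho^2\int_{B_\Omega(x,\kappa\rho)}|\nabla F|^2\,d\mu_\Omega.\label{PI}\tag{PI}
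\end{gather}
Here $\kappa\ge1$ is an absolute constant.
\end{Dfn}

In \cite{CS} the center $x$ may lie in the completion of $(\Omega,d_\Omega)$. This changes only the constants, since such a center can be replaced by a nearby point of $\Omega$.

\begin{Dfn}\label{IU}
A domain $\Omega$ is \emph{$(C_0,c_0)$-inner uniform} if any two distinct points $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $C_0d_\Omega(x,y)$, each point $z$ of which satisfies
\[
\dist(z,\partial\Omega)\ge c_0\,\frac{d_\Omega(x,z)\,d_\Omega(y,z)}{d_\Omega(x,y)}.
\]
\end{Dfn}

\begin{Theo}[{Lierl and Saloff-Coste \cite[Theorem 6.12 and Section 7]{LS}}]\label{input}
A bounded $(C_0,c_0)$-inner uniform domain of $\R^m$ or $\Sph^m$ satisfies \eqref{VD}, \eqref{PI} with $\kappa=2$, and \eqref{HKE}, with constants depending only on $m,C_0,c_0$.
\end{Theo}

For the whole sphere the same conclusions are classical \cite{Bu,LY}. We include this case when we refer to Theorem \ref{input}.

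\section{Proof of main results}

\subsection{Comparison with a product kernel}\label{seckey}

Given a continuous function $W$ on $[a,b]$, consider $-\partial_r^2+W$ on $L^2(I,dr)$ with Dirichlet boundary conditions. Let $q$ be its heat kernel, $\gamma$ its lowest eigenvalue, and $u>0$ the corresponding eigenfunction of norm one. Put
\[
\tq(t,r,s)=\frac{e^{\gamma t}q(t,r,s)}{u(r)u(s)}.
\]
The potential attached to $U=I\times U_0$ comes from the identity
\begin{equation}\label{conj}
r^{k}\Big(\partial_r^2+\frac{n-1}r\partial_r-\frac{\lambda(U_0)}{r^2}\Big)r^{-k}=\partial_r^2-W,\qquad W(r)=\frac{\alpha+\lambda(U_0)}{r^2}.
\end{equation}
For this $W$, the function $r^{-k}u(r)\varphi_{U_0}(\theta)$ is a Dirichlet eigenfunction of $U$ with eigenvalue $\gamma$. It is positive and has norm one, so
\begin{equation}\label{ground}
\varphi_U(r\theta)=r^{-k}u(r)\,\varphi_{U_0}(\theta),\qquad\lambda(U)=\gamma,\qquad \mu_U=(u^2dr)\otimes\mu_{U_0}.
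\end{equation}

\begin{Lemma}\label{skew}
Let $U=I\times U_0$ be any annular domain, and let $W$ be as in \eqref{conj}. For all $t>0$ and $r\theta,s\omega\in U$,
\[
\tq(t,r,s)\,m_-(t,\theta,\omega)\le\tp_U(t,r\theta,s\omega)\le\tq(t,r,s)\,m_+(t,\theta,\omega).
\]
\end{Lemma}

\begin{proof}
By the skew product decomposition \cite[Section 7.15]{IM}, Brownian motion with generator $\Delta$, started at $x=r\theta$, can be written as
\[
X_t=R_t\,\Theta_{T_t},\qquad T_t=\int_0^tR_v^{-2}\,dv.
\]
Here $R$ is the diffusion with generator $\partial_r^2+\frac{n-1}r\partial_r$ started at $r$, and $\Theta$ is an independent diffusion with generator $\Delta_{\Sph^{n-1}}$ started at $\theta$.

Let $E$ be the event that $R$ stays in $I$ during $[0,t]$. The path $X$ stays in $U$ during $[0,t]$ exactly when $E$ occurs and $\Theta$ stays in $U_0$ during $[0,T_t]$. Conditioning on $R$ gives, for every Borel function $F\ge0$ on $U$,
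\begin{equation}\label{condition}
\int_Up^D_U(t,x,y)F(y)\,dy=\mathbb E\Big[\mathbf 1_E\int_{U_0}p^D_{U_0}(T_t,\theta,\omega)\,F(R_t\omega)\,d\sigma(\omega)\Big].
\end{equation}
On $E$ we have $t/b^2\le T_t\le t/a^2$, so $p^D_{U_0}(T_t,\theta,\omega)$ lies between the two quantities
\[
e^{-\lambda(U_0)T_t}\,\varphi_{U_0}(\theta)\varphi_{U_0}(\omega)\,m_\pm(t,\theta,\omega).
\]
The random factor $e^{-\lambda(U_0)T_t}$ can be integrated exactly. By the Feynman--Kac formula and \eqref{conj}, every Borel function $f\ge0$ on $I$ satisfies
\[
\mathbb E\big[\mathbf 1_E\,e^{-\lambda(U_0)T_t}f(R_t)\big]=\int_I(rs)^{-k}q(t,r,s)\,f(s)\,s^{n-1}ds.
\]
Since $dy=s^{n-1}ds\,d\sigma(\omega)$ and $F$ in \eqref{condition} is arbitrary, $p^D_U(t,x,y)$ lies between the two quantities
\[
(rs)^{-k}q(t,r,s)\,\varphi_{U_0}(\theta)\varphi_{U_0}(\omega)\,m_\pm(t,\theta,\omega)
\]
for almost every $y=s\omega$, and by continuity for every $y$. Now divide by $e^{-\lambda(U)t}\varphi_U(x)\varphi_U(y)$ and use \eqref{ground}.
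\end{proof}

The next lemma removes the potential.

\begin{Lemma}\label{radial}
Suppose that $\ell^2(\max W-\min W)\le K$. Then $u\asymp\varphi_I$ on $I$ and $\tq\asymp\tp_I$ on $(0,\infty)\times I\times I$, with constants depending only on $K$.
\end{Lemma}

\begin{proof}
Adding a constant to $W$ changes neither $u$ nor $\tq$. After an affine change of variable we may thus assume that $I=(0,1)$ and $0\le W\le K$. Then $\pi^2\le\gamma\le\pi^2+K$ by the Rayleigh quotient, and $e^{-Kt}p^D_I\le q\le p^D_I$ by the Feynman--Kac formula. Hence
\begin{equation}\label{short}
e^{\gamma t}q(t,r,s)\asymp e^{\pi^2t}p^D_I(t,r,s)\qquad\text{for }0<t\le1.
\end{equation}
The sine series of $p^D_I$ and the inequality $|\sin jz|\le j|\sin z|$ give
\[
|\tp_I(1,r,s)-1|\le\sum_{j\ge2}j^2e^{-(j^2-1)\pi^2}<\frac12.
\]
So $e^{\gamma}q(1,r,s)\asymp\varphi_I(r)\varphi_I(s)$, and therefore
\[
u(r)=\int_Ie^\gamma q(1,r,s)u(s)\,ds\asymp\langle u,\varphi_I\rangle\,\varphi_I(r).
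\]
Taking $L^2$-norms shows that $\langle u,\varphi_I\rangle\asymp1$. Thus $u\asymp\varphi_I$, and \eqref{short} yields $\tq\asymp\tp_I$ for $t\le1$.

At time $1$ both kernels are comparable to $1$. Both are Markov kernels, so by the semigroup property their values at any later time are averages of their values at time $1$. Hence $\tq\asymp1\asymp\tp_I$ for $t\ge1$.
\end{proof}

The potential in \eqref{conj} satisfies
\[
\ell^2(\max W-\min W)=|\alpha+\lambda(U_0)|\,\varepsilon^2\big(1-(1+\varepsilon)^{-2}\big)\le2\,|\alpha+\lambda(U_0)|\,\varepsilon^3.
\]
The two lemmas therefore prove \eqref{key}. Together with \eqref{ground}, Lemma \ref{radial} also gives
\begin{equation}\label{measure}
\mu_U\asymp\mu_I\otimes\mu_{U_0}.
\end{equation}
The constants in \eqref{key} and \eqref{measure} depend only on $n$ and an upper bound on $(1+\lambda(U_0))\varepsilon^3$.

\subsection{Volume doubling and Dirichlet heat kernel estimates}\label{secHKE}

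\begin{proof}[Proof of \eqref{VD} and \eqref{HKE} in Theorem \ref{main}]
The theorem is invariant under dilations, so we take $a=1$ and $b\le2$.

We first check that $\lambda(U_0)\varepsilon^3\lesssim1$. This is trivial for the whole sphere. Otherwise, join two points of $U_0$ at distance at least $\diam(U_0)/2$ by a curve as in Definition \ref{IU}, and take a point $z$ of the curve that is $d_{U_0}$-equidistant from its ends. Then $U_0$ contains the spherical cap with center $z$ and radius $c_0\diam(U_0)/8$. Domain monotonicity gives $\lambda(U_0)\lesssim\diam(U_0)^{-2}\lesssim\varepsilon^{-3}$. Hence \eqref{key} and \eqref{measure} hold with constants depending only on $n,c_0,d$.

On $U$, the Euclidean metric $dr^2+r^2d\theta^2$ lies between the product metric $dr^2+d\theta^2$ and four times that metric. Therefore
\begin{equation}\label{distance}
\tfrac14\,d_U(x,y)^2\le|r-s|^2+d_{U_0}(\theta,\omega)^2\le d_U(x,y)^2.
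\end{equation}
In particular, the sets $Q(x,\rho)=B_I(r,\rho)\times B_{U_0}(\theta,\rho)$ satisfy
\begin{equation}\label{balls}
Q(x,\rho/3)\subseteq B_U(x,\rho)\subseteq Q(x,\rho).
\end{equation}
By Theorem \ref{input}, both $I$ and $U_0$ satisfy \eqref{VD} and \eqref{HKE}, and we may use the same $c,c'$ for both. Doubling of the factors, \eqref{measure} and \eqref{balls} give
\begin{equation}\label{volume}
V_U(x,\rho)\asymp V_I(r,\rho)\,V_{U_0}(\theta,\rho).
\end{equation}
This proves \eqref{VD} for $U$.

The times $\tau$ in the definition of $m_\pm$ lie in $[t/4,t]$, so $V_{U_0}(\cdot,\sqrt\tau)\asymp V_{U_0}(\cdot,\sqrt t)$. Thus \eqref{HKE} for $U_0$ gives $G^{c/4}_{U_0}\lesssim m_-\le m_+\lesssim G^{c'}_{U_0}$. We insert this and \eqref{HKE} for $I$ into \eqref{key}, and obtain
\[
G_U^{c/4}\lesssim G_I^{c/4}\,G_{U_0}^{c/4}\lesssim\tp_U\lesssim G_I^{c'}\,G_{U_0}^{c'}\lesssim G_U^{4c'},
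\]
where the outer inequalities come from \eqref{distance} and \eqref{volume}. This is \eqref{HKE} for $U$.
\end{proof}

\subsection{Poincar\'e inequalities}\label{secPI}

The Poincar\'e inequality on $U$ was not needed above. It follows at all scales at once by varying one coordinate at a time.

\begin{proof}[Proof of \eqref{PI} in Theorem \ref{main}]
Keep $a=1$. For a set $S$ carrying a finite measure $\nu$, put
\[
\mathcal V_S(F)=\min_{\xi\in\R}\int_S|F-\xi|^2d\nu=\frac1{2\nu(S)}\int_S\int_S|F(z)-F(z')|^2\,d\nu(z)\,d\nu(z').
\]
Write $Q(x,\rho)=J\times B$, and give $J$, $B$ and $J\times B$ the measures $\mu_I$, $\mu_{U_0}$ and $\mu_I\otimes\mu_{U_0}$. Let $F\in W^{1,2}(U,\mu_U)$. Integrating the inequality
\[
|F(s,\omega)-F(s',\omega')|^2\le2|F(s,\omega)-F(s',\omega)|^2+2|F(s',\omega)-F(s',\omega')|^2
\]
in all four variables gives
\[
\mathcal V_{J\times B}(F)\le2\int_B\mathcal V_J(F(\cdot,\omega))\,d\mu_{U_0}(\omega)+2\int_J\mathcal V_B(F(s,\cdot))\,d\mu_I(s).
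\]
By \eqref{measure} and Fubini's theorem, almost every slice of $F$ lies in the weighted Sobolev space of its factor. Applying \eqref{PI} on $I$ and on $U_0$, we get
\[
\mathcal V_{J\times B}(F)\lesssim\rho^2\int_{Q(x,2\rho)}\big(|\partial_sF|^2+|\nabla_{\Sph^{n-1}}F|^2\big)\,d(\mu_I\otimes\mu_{U_0}).
\]
The integrand is at most $4|\nabla F|^2$, because $s\le2$. Now \eqref{measure} and \eqref{balls} give \eqref{PI} for $U$ with $\kappa=6$.
\end{proof}

\subsection{Eigenfunctions and eigenvalues of annuli}\label{secannuli}

Parts (a) and (b) of Theorem \ref{annuli} follow from Theorem \ref{main} when $b\le2a$. When $b\ge2a$ they follow, as in \cite{CS}, from Theorem \ref{input} and Lemma \ref{thick}. In part (c), the argument for the eigenvalue is that of \cite[Proposition 2.4]{CS}. For the eigenfunction we integrate the radial equation, which treats all annuli together and avoids the boundary Harnack principle used in \cite{CS}.

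\begin{proof}[Proof of Theorem \ref{annuli}(c)]
The annulus lies in a cube of side $2b$ and contains a cube of side $\ell/\sqrt n$. This gives the first half of \eqref{eigenvalue}. The second half holds because, by \eqref{ground}, $\lambda(A)$ is the lowest Dirichlet eigenvalue of $-\partial_r^2+\alpha/r^2$ on $I$.

Write $\varphi_A(x)=f(|x|)$, so that $(r^{n-1}f')'=-\lambda(A)r^{n-1}f$ and $f(a)=f(b)=0$. Put $M=\max f=f(r_0)$, $\Lambda=n^2\pi^2$ and $L(r)=(b-r)/\ell$. One integration gives, for some constant $\beta$,
\[
f'=\beta H'-w,\qquad w(r)=\lambda(A)\int_a^rf(s)\Big(\frac sr\Big)^{n-1}ds\in\Big[0,\frac{\Lambda M}\ell\Big].
\]
Integrating over $I$ shows that $\beta=\int_Iw\in[0,\Lambda M]$. Hence $-\Lambda M/\ell\le f'\le\Lambda MH'$, and integrating from either endpoint gives
\[
f\le\Lambda M\min\{H,L\}.
\]

In particular $b-r_0\ge\ell/\Lambda$. The point $r_1=r_0+\ell/(2\Lambda)$ thus satisfies $b/(2\Lambda)\le r_1<b$, and $f(r_1)\ge M/2$ by the lower bound on $f'$. Since $f'/H'$ is decreasing, $f$ is a concave function of $H$. Therefore $f\ge MH/2$ on $(a,r_1]$, while on $[r_1,b)$
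\[
f\ge\frac M2\cdot\frac{1-H}{1-H(r_1)}\ge\frac M2\Big(\frac{r_1}b\Big)^{n-1}L\gtrsim ML.
\]
We have shown that $f\asymp M\min\{H,L\}$.

The function $H$ is concave, so $H\ge1-L$ and $1/2\le\max\{H,L\}\le1$. Thus $f\asymp MHL$. Finally, $HL\ge1/8$ on the shell $\{1/4<L(|x|)<1/2\}$, and both this shell and $A$ have volume comparable to $b^{n-1}\ell$. The normalization of $\varphi_A$ gives $M^2b^{n-1}\ell\asymp1$, which proves \eqref{profile}.
\end{proof}

\subsection{Eigenfunction perturbation}\label{secperturb}

The idea of comparing heat kernels at a fixed time is taken from \cite{CS0,CS}. We shorten the argument in two places. The difference of the eigenvalues is read off from \eqref{eigenvalue}, without Hadamard's formula, and $\langle\varphi_A,\varphi_\Omega\rangle$ is bounded below in a single step.

\begin{proof}[Proof of Theorem \ref{annuli}(d)]
Take $a=1$ and $\varepsilon\le1/2$, so that \eqref{tent} applies to both $A$ and $A^+$. Extend all kernels and eigenfunctions by zero. Since $\varepsilon^{-2}-(\varepsilon+2\varepsilon^3)^{-2}\le4$, domain monotonicity and \eqref{eigenvalue} give
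\[
\lambda(A^+)\le\lambda(\Omega)\le\lambda(A)\le\lambda(A^+)+C(n).
\]
The geodesic diameters of $A$ and $A^+$ are bounded by an absolute constant, so by \eqref{VD} their balls of radius $1$ have measure comparable to $1$. By \eqref{HKE}, $\tp_A$ and $\tp_{A^+}$ are then comparable to $1$ at time $1$. From $p^D_A\le p^D_\Omega\le p^D_{A^+}$ we obtain
\[
\varphi_A(x)\varphi_A(y)\lesssim e^{\lambda(\Omega)}p^D_\Omega(1,x,y)\lesssim\varphi_{A^+}(x)\varphi_{A^+}(y).
\]
Integrate against $\varphi_\Omega(y)\,dy$ and use $\langle\varphi_{A^+},\varphi_\Omega\rangle\le1$. The result is
\begin{equation}\label{sandwich}
\langle\varphi_A,\varphi_\Omega\rangle\,\varphi_A\lesssim\varphi_\Omega\lesssim\varphi_{A^+}.
\end{equation}
By \eqref{tent}, $\varphi_{A^+}\lesssim\varphi_A+\varepsilon^{3/2}\mathbf 1_{A^+}$. As $A^+$ has volume comparable to $\varepsilon$, the Cauchy--Schwarz inequality gives
\[
1=\langle\varphi_\Omega,\varphi_\Omega\rangle\lesssim\langle\varphi_{A^+},\varphi_\Omega\rangle\lesssim\langle\varphi_A,\varphi_\Omega\rangle+\varepsilon^2.
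\]
So $\langle\varphi_A,\varphi_\Omega\rangle\gtrsim1$ once $\varepsilon$ is small in terms of $n$, and \eqref{sandwich} becomes $\varphi_A\lesssim\varphi_\Omega\lesssim\varphi_{A^+}$. On $A^-$ we have $\varphi_{A^+}\lesssim\varphi_A$ by \eqref{tent}, which gives the last assertion.
\end{proof}

\section{Appendix}

\subsection{Inner uniformity of thick annuli}

This standard fact is used only for the case $b\ge2a$ of Theorem \ref{annuli}(a)(b).

\begin{Lemma}\label{thick}
If $b\ge2a$, then $A=A_{a,b}$ is $(5,1/100)$-inner uniform.
\end{Lemma}

\begin{proof}
Let $x=r\theta$ and $y=s\omega$ be distinct points of $A$, and put $\delta=|x-y|\le d_A(x,y)$. Since $\delta\le2b\le4\ell$, the interval $[a+\delta/8,\,b-\delta/8]$ is nonempty. Let $\rho$ be its point closest to $r$. Then $|\rho-r|\le\delta/8$, $|\rho-s|\le9\delta/8$ and $|\rho\theta-\rho\omega|\le9\delta/4$. Go radially from $x$ to $\rho\theta$, along a shortest arc of the sphere of radius $\rho$ to $\rho\omega$, and radially to $y$. This curve has length at most $(10+9\pi)\delta/8\le5\delta$.

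For a point $z$ of the curve, let $h=\min\{d_A(x,z),d_A(y,z)\}\le5\delta/2$. On the arc, $\dist(z,\partial A)\ge\delta/8\ge h/20$. Along each radial segment, $\dist(\cdot,\partial A)$ is concave and positive, and it is at least $\delta/8$ at radius $\rho$. The segment has length at most $9\delta/8$, so $\dist(z,\partial A)\ge h/9$ on it. The lemma follows because $d_A(x,z)\,d_A(y,z)/d_A(x,y)\le5h$.
\end{proof}

\end{document}
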